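\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Galois conjugates of core entropies over the whole Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Every postcritically finite polynomial $f_c(z)=z^2+c$ preserves a finite tree, its \emph{Hubbard tree}. The entropy $h(f_c)$ of the map on this tree is the \emph{core entropy}, and the \emph{growth rate}
$$s(f_c):=e^{h(f_c)}$$
is the leading eigenvalue of an integer transition matrix. It is therefore an algebraic integer, and we write $\Gal(s(f_c))$ for the set of its Galois conjugates. A parameter $c$ is \emph{superattracting} if $0$ is periodic for $f_c$.

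\begin{definition}
The \emph{entropy spectrum}, or \emph{Thurston set}, of a subset $E$ of the Mandelbrot set $\M$ is
$$\Sigma_E:=\overline{\bigcup_{c\in E\textup{ superattracting}}\Gal(s(f_c))}.$$
\end{definition}

The spectrum $\Sigma:=\Sigma_{\M\cap\R}$ of the real maps was first plotted by Thurston \cite{Th}, and its basic topology was determined by Tiozzo.

\begin{theorem}[\cite{Ti1}]\label{real}
The set $\Sigma$ is path-connected and locally connected.
\end{theorem}

In the same paper, Tiozzo introduced the spectra of the other veins and of the whole of $\M$, and left their geometry open.

\medskip
\textbf{Question.} Does Theorem \ref{real} hold for the whole Mandelbrot set? Does it hold for every vein?
\medskip

Much more is now known about the real case, notably about the holes of $\Sigma$ \cite{CKW} and about its three-dimensional version, the Master Teapot \cite{BDLW}, \cite{LW}, \cite{Wu}. Off the real axis, the strongest results we know of are due to Lindsey, Tiozzo and Wu \cite{LTW}. They proved that the eigenvalues of the transition matrix outside the unit disk depend continuously on the external angle. They deduced that, for each principal vein, the closure of the set of all eigenvalues meets $\{|z|\ge1\}$ in a path-connected set. They also proved a persistence theorem for the eigenvalues inside the disk along these veins. Their results concern eigenvalues, which need not be Galois conjugates of the growth rate, and they do not decide connectivity inside the disk.

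We answer both parts of the question. The answer to the first is positive.

\begin{theorem}\label{main}
The set $\Sigma_\M$ is path-connected and locally connected, and it contains a disk $\{|z|<R\}$ with $R>1$. The same is true of the spectrum of each limb attached to the main cardioid.
\end{theorem}

Thus the hole $\{|z|<1/2\}$ of the real spectrum disappears: the conjugates of growth rates are dense in the unit disk $\D$. In fact we can say exactly where the conjugates accumulate near each external angle. For rational $\theta$, let $s(\theta)$ be the growth rate of the corresponding map, and let $Z(\theta)$ consist of the unit circle $S^1$ and the eigenvalues of modulus greater than $1$. By \cite{LTW}, the map $Z$ extends continuously to all angles. Put
$$\widehat\Sigma:=\overline{\{(\theta,z)\ :\ \theta\textup{ periodic under doubling},\ z\in\Gal(s(\theta))\}}\subset\R/\Z\times\C.$$

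\begin{theorem}\label{fibers}
We have $\widehat\Sigma=\{(\theta,z)\ :\ z\in\overline\D\cup Z(\theta)\}$.
\end{theorem}

In particular, neither $\widehat\Sigma$ nor $\Sigma_\M$ changes if we admit all postcritically finite parameters, or all eigenvalues. Moreover, the Master Teapot of $\M$, which is the image of $\widehat\Sigma$ under $(\theta,z)\mapsto(z,s(\theta))$, contains the solid cylinder $\overline\D\times[1,2]$.

The answer to the second part of the question is negative. Let $\Sigma_{p/q}$ be the spectrum of the principal vein in the $p/q$-limb, so that $\Sigma_{1/2}=\Sigma$.

\begin{theorem}\label{veins}
For every $q\ge3$, the point $-1/2$ is a non-isolated point of $\Sigma_{p/q}$, and $\{-1/2\}$ is a connected component. Hence the real vein is the only principal vein whose spectrum is connected, and the only one whose spectrum is locally connected.
\end{theorem}

The proofs are organized as follows. In section \ref{s:det} we define a scalar kneading determinant for Hubbard trees with arbitrarily many branches. As in \cite{MT}, it is obtained by counting precritical points; such counts were used for complex polynomials in \cite{DS} and \cite{HS}. The main point is that the determinant detects every eigenvalue off the unit circle. Next we perturb a dyadic parameter so that the critical orbit stays for a long time near a fixed point. The resulting polynomials have a large gap, and a theorem of Schinzel shows that their relevant roots are conjugate (section \ref{s:irr}). This replaces the Eisenstein criterion used in \cite{Ti1}, and it settles the outside of the disk (section \ref{s:out}). Inside the disk we create coefficients of arbitrary size by adding more and more branches to the tree (section \ref{s:in}). Theorem \ref{main} then follows from the annulus found in \cite{Ti1} (section \ref{s:nbd}) and a topological argument of Bousch \cite{B} (section \ref{s:conn}). Principal veins are treated in section \ref{s:veins}.

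We do not classify the non-principal veins whose spectrum is connected. Nor do we decide whether the three-dimensional set $\widehat\Sigma$ is locally connected at the points with $|z|=1$.

\section{Review of Hubbard trees and kneading sequences}\label{s:rev}

Let $f=f_c$ be postcritically finite with $c\ne0$, and put $c_j:=f^j(0)$. We denote the Hubbard tree by $T$, and its closed and open arcs by $[x,y]$ and $(x,y)$. We use the following standard facts (\cite{DH}, \cite{BS}). The tree is invariant and is the union of the arcs $[c_j,c_{j+1}]$. The point $c_1$ is an endpoint. The set $T\setminus\{0\}$ has at most two components, and $f$ is injective on the closure of each. In particular, branch points map to branch points.

The points $c_j$, $j\ge0$, and the branch points form a finite invariant set $V$ of \emph{vertices}. The transition matrix records which edges are covered by the image of each edge. We call its eigenvalues the \emph{eigenvalues of $f$}; they include all of $\Gal(s(f))$. An eigenvector for the eigenvalue $\xi$ is a non-zero assignment $\mu$ of complex lengths to the edges, extended additively to arcs between vertices, such that $\mu(f(e))=\xi\mu(e)$ for every edge $e$.

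A rational angle $\theta$ determines a postcritically finite parameter $c_\theta$. If $\theta$ is strictly preperiodic under doubling, $c_\theta$ is the landing point of the parameter ray of angle $\theta$. If $\theta$ is periodic, $c_\theta$ is the center of the hyperbolic component at whose root the ray lands. Every postcritically finite parameter arises in this way.

\begin{theorem}[\cite{LTW}, Theorem 1.1]\label{cont}
The map $\theta\mapsto Z(\theta)$ extends from $\mathbb Q/\Z$ to a map on $\R/\Z$ which is continuous for the Hausdorff topology on compact subsets of $\C$.
\end{theorem}

This contains the continuity of $s(\theta)$, proved earlier in \cite{Ti2} and \cite{DS}.

For $\theta\in(0,1)$, the points $\theta/2$ and $(\theta+1)/2$ cut the circle into two open arcs. Give the label $1$ to the arc containing $\theta$, the label $0$ to the other arc, and the label $\star$ to the two points. The \emph{kneading sequence} $\nu(\theta)=\nu_1\nu_2\dots$ lists the labels of $\theta,2\theta,4\theta,\dots$. Any initial word without $\star$ is shared by all nearby angles. For rational $\theta$, the kneading sequence is the itinerary of the critical value in $T$ (see \cite{BS}). That is, $\nu_j=\star$ if $c_j=0$, while otherwise $\nu_j$ is $1$ or $0$ according as $c_j$ is or is not on the same side of $0$ as $c_1$.

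An angle $\theta\in(0,1)$ is \emph{dyadic} if its reduced denominator is $2^n$ for some $n$. Then $\nu(\theta)=w0^\infty$, where $w$ has length $n$ and begins and ends with $1$. We call $w$ the \emph{word} of $\theta$. The point $c_{n+1}=\beta$ is fixed. We have $f([0,\beta])=[c_1,0]\cup[0,\beta]$ and $f^n([c_1,0])\supseteq[0,\beta]$, so $s(\theta)>1$.

\begin{lemma}\label{realize}
Let $\theta$ be dyadic with word $w$, and let $u$ be any finite word in $0$ and $1$. Then there are periodic angles $\theta_N\to\theta$ such that $\nu(\theta_N)=(w\,0^Nu\,\star)^\infty$ for all large $N$.
\end{lemma}

\begin{proof}
Doubling maps each of the two arcs bijectively onto the complement of $\theta$. The iterated preimages of $\theta/2$ differ from $\theta$, since their denominators are larger. So we can pull $\theta/2$ back along $u$. This gives $\phi$ such that $\phi,2\phi,\dots,2^{|u|-1}\phi$ have the labels $u$ and $2^{|u|}\phi\equiv\theta/2 \pmod 1$. Represent $\phi$ by a real number in $(\theta-1,\theta)$, and put
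$$P:=n+N+|u|+1,\qquad\phi_N:=\frac{\phi}{1-2^{-P}},\qquad\theta_N:=\theta+2^{-n-N}\phi_N.$$
Modulo $1$ we have $2^{n+N}\theta_N\equiv\phi_N$ and $2^P\theta_N\equiv\theta_N$.

As $N\to\infty$, the first $n$ points of the orbit of $\theta_N$ converge to those of $\theta$. The next $N$ points are $2^{-N}\phi_N,\dots,2^{-1}\phi_N$, and they stay in a compact part of the arc $((\theta-1)/2,\theta/2)$, which has label $0$. The next $|u|$ points converge to $\phi,\dots,2^{|u|-1}\phi$. The last point is a preimage of $\theta_N$. Since the cut points of $\theta_N$ converge to those of $\theta$, the labels are as claimed.
\end{proof}

\section{A kneading determinant for Hubbard trees}\label{s:det}

In this section $\theta\neq0$ is either dyadic or periodic of period $P$. A point $\zeta\in T$ is \emph{precritical of generation $j$} if $j\ge0$ is the least integer with $f^j(\zeta)=0$. Define the formal series
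$$\Gamma(x,y):=\sum_{\zeta\in(x,y)\textup{ precritical}}z^{-\textup{generation}(\zeta)}\ \in\Z[[z^{-1}]].$$
If $0\notin(x,y)$, then $\Gamma(f(x),f(y))=z\,\Gamma(x,y)$. If $0\in(x,y)$, then $\Gamma(x,y)=\Gamma(x,0)+1+\Gamma(0,y)$. For $m\ge1$, and $m<P$ in the periodic case, put
\begin{equation}\label{bm}
b_m:=z^m+1+2\Gamma(0,c_m)=z^m+1+O(z^{-1}).
\end{equation}
In the periodic case we also put $b_P:=z^P-1$. The \emph{kneading determinant} and the \emph{normalized lengths} are
$$K_\theta:=\frac1{b_1},\qquad a_m:=\frac{b_m}{b_1}.$$

For the same values of $m$ as in \eqref{bm}, let $k(m):=\min\{k\ge1:\nu_{m+k}\ne\nu_k\}$. Thus $m+k(m)$ is the function $\rho(m)$ of \cite{BS}. The \emph{block} $W_k$ is the word $\nu_1\dots\nu_k$ with its last letter switched between $0$ and $1$. In particular $W_1=0$. We have $k(m)=k$ exactly when $\nu_{m+1}\dots\nu_{m+k}$ equals $W_k$, possibly with its last letter replaced by $\star$.

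The following recursion is a reduced form of Thurston's algorithm for the core entropy (see \cite{Ti2}).

\begin{lemma}\label{rec}
If $k=k(m)$, then $a_{m+k}=z^ka_m-a_k$.
\end{lemma}

\begin{proof}
The map $f^k$ sends $(0,c_m)$ onto $(c_k,c_{m+k})$, and none of the earlier images contains $0$. Hence $z^k\Gamma(0,c_m)=\Gamma(c_k,c_{m+k})$. The right-hand side equals $\Gamma(0,c_k)+1+\Gamma(0,c_{m+k})$ if $c_{m+k}\ne0$, and equals $\Gamma(0,c_k)$ if $m+k=P$. In both cases we get $z^kb_m=b_k+b_{m+k}$.
\end{proof}

Suppose that $m+k(m)\le L$ for all $m<L$. Write the first $L-1$ equations as
$$b_m=z^{-k(m)}\big(b_{k(m)}+b_{m+k(m)}\big).$$
Their matrix in the unknowns $b_1,\dots,b_{L-1}$ is $I+O(z^{-1})$, which is invertible. So they determine the ratios $b_m/b_L$ as rational functions of $z$. This has two consequences.

\begin{lemma}\label{prefix}
Let $\theta$ be dyadic with word $w$ of length $n$, and let $N\ge n$. Then the functions $a_1,\dots,a_{n+N}$ are the same for all dyadic or periodic angles whose kneading sequence begins with $w0^N$.
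\end{lemma}

\begin{proof}
The word $w0^N$ has no proper suffix which is also a prefix. Indeed, such a suffix would begin with $1$, so it would have length greater than $n$, and its last $1$ would come before position $n$. Hence $m+k(m)\le n+N$ for all $m<n+N$, and these values of $k(m)$ depend only on $w0^N$.
\end{proof}

\begin{lemma}\label{growth}
If $\theta$ is periodic, then $K_\theta$ is a rational function. If moreover $s(\theta)>1$, then $K_\theta(s(\theta))=0$.
\end{lemma}

\begin{proof}
The first claim is the case $L=P$ above. For the second, let $e$ be an edge. Count the edges covered by $f^j(e)$, with multiplicity. Up to a bounded factor, this count equals one plus the number of precritical points of generation less than $j$ inside $e$. Indeed, $f^j$ maps these points to vertices and is injective between them. Since the images of $[0,c_1]$ cover $T$, the coefficients of $\Gamma(0,c_1)$ have exponential growth rate $s(\theta)$. They are non-negative, so Pringsheim's theorem shows that $z=s(\theta)$ is a pole of $b_1$.
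\end{proof}

We next show that, for dyadic angles, no eigenvalue is lost in passing from the matrix to the single function $K_\theta$. Let
$$\Omega:=\{z\in\C\ :\ z\ne0,\ |z|\ne1\},$$
and let $\pi:T\to[0,c_1]$ be the nearest point projection in the tree.

\begin{lemma}\label{tree}
Let $X\subset T\setminus\{0\}$ be a finite set with $f(X)\subseteq X$ and $\pi(X)\subseteq X\cup\{0\}$, and let $\xi\in\Omega$. Suppose that $g:X\cup\{0\}\to\C$ satisfies $g(0)=0$ and
$$g(f(x))=\xi\big(g(x)-2g(\pi(x))\big)\qquad\textup{for all }x\in X.$$
Then $g=0$.
\end{lemma}

\begin{proof}
We use induction on the cardinality of $X$, the empty case being trivial. Put
$$Q:=\{\pi(x):x\in X,\ \pi(x)\ne x\}\setminus\{0\}.$$
It is enough to find a proper subset $X'\subset X$ with $Q\subseteq X'$ and $f(X')\subseteq X'$. Indeed, $X'$ then satisfies the hypotheses, so $g$ vanishes on $Q$ by induction. The equation becomes $g(f(x))=\pm\xi g(x)$ for all $x\in X$. Since $|\xi|\ne1$, the function $g$ vanishes on the cycles in $X$, and since $\xi\neq0$ it vanishes everywhere.

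If $Q$ is empty, take $X'=\emptyset$. Otherwise, let $x_*$ be the point of $X\cap(0,c_1]$ closest to $c_1$. For $x\in X$, let $\kappa(x)$ be the number of components of $T\setminus\{x\}$ which meet $X$ and do not contain $0$. Every point of $Q\setminus\{x_*\}$ has $\kappa\ge2$. No point of $X$ projects beyond $x_*$, so $\kappa(x_*)\ge1$ if and only if $x_*\in Q$.

Now $f$ is injective on the half of $T$ containing $x$, and it maps $0$ to $c_1$. Hence at least $\kappa(x)$ components of $T\setminus\{f(x)\}$ meet $X$ and do not contain $c_1$. If $f(x)\notin(0,c_1)$, then $0$ and $c_1$ lie in the same component. If $f(x)\in(0,x_*)$, then the component of $c_1$ contains $x_*$, and it makes up for the component of $0$. Therefore
$$\kappa(f(x))\ge\kappa(x)\ \textup{ if }f(x)\ne x_*,\qquad\kappa(x_*)\ge\kappa(x)-1\ \textup{ if }f(x)=x_*.$$
If $x_*\notin Q$, the set $X':=\{\kappa\ge2\}$ is invariant, contains $Q$, and omits $x_*$. If $x_*\in Q$, the set $X':=\{\kappa\ge1\}$ is invariant, contains $Q$, and omits any point of $X$ at maximal distance from $0$ in the tree.
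\end{proof}

\begin{proposition}\label{dyadic}
Let $\theta$ be dyadic with word of length $n$. Then $K_\theta$ and all the $a_m$ are rational functions without poles in $\Omega$. Every eigenvalue in $\Omega$ is a zero of $K_\theta$. Moreover,
\begin{equation}\label{late}
a_m=\frac1{z-1}+z^mK_\theta\qquad\textup{for }m\ge n.
\end{equation}
\end{proposition}

\begin{proof}
Consider the square linear system, with unknowns $g(x)$ for $x\in V$,
\begin{equation}\label{system}
g(0)=1,\qquad g(f(x))=z\big(g(x)+g(0)-2g(\pi(x))\big)\quad(x\in V\setminus\{0\}).
\end{equation}
No vertex other than $0$ is precritical, so Lemma \ref{tree} applies to $X=V\setminus\{0\}$. It shows that the system is non-singular at every $z\in\Omega$. Its solution $g$ therefore consists of rational functions without poles in $\Omega$.

Let us identify this solution. Give each edge $(x,y)$ the length $\mu:=2\Gamma(x,y)$, increased by $1$ if $0$ is one of its ends. For $x\in V\setminus\{0\}$ we have
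$$\mu[0,x]=1+2\Gamma(0,x),\qquad\mu[c_1,f(x)]=2\Gamma(c_1,f(x))=2z\,\Gamma(0,x).$$
So the function $G(x):=z+\mu[c_1,x]$ satisfies
$$G(f(x))=z\,\mu[0,x]=z\big(G(x)+G(0)-2G(\pi(x))\big).$$
As $G(0)=b_1$, we have $g=G/b_1$. Since $G(c_1)=z$ and $G(c_{m+1})=z(b_m-z^m)$, it follows that
$$K_\theta=\frac{g(c_1)}z,\qquad a_m=z^mK_\theta+\frac{g(c_{m+1})}z.$$
This proves the first claim. For $m\ge n$ we have $c_{m+1}=\beta$. Since $\pi(\beta)=0$, the equation at $x=\beta$ gives $g(\beta)=z/(z-1)$, and \eqref{late} follows.

Finally, let $\mu'$ be an eigenvector with eigenvalue $\xi\in\Omega$. The function $x\mapsto\mu'[c_1,x]$ is not identically zero, and it satisfies all the equations \eqref{system} at $z=\xi$ except perhaps the normalization. By Lemma \ref{tree} it does not vanish at $0$, so it is a non-zero multiple of $g$. It vanishes at $c_1$, whence $K_\theta(\xi)=0$.
\end{proof}

\section{Irreducible polynomials}\label{s:irr}

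A polynomial $H$ is \emph{reciprocal} if $z^{\deg H}H(1/z)=\pm H(z)$. The \emph{non-reciprocal part} of a polynomial in $\Z[z]$ is what remains after removing its reciprocal irreducible factors. We use Schinzel's theorem \cite{Sc} in the form given by Filaseta, Ford and Konyagin.

\begin{theorem}[\cite{FFK}]\label{ffk}
Let $F,G$ be coprime in $\Z[z]$, with $F(0)G(0)\ne0$. For all large $m$, the non-reciprocal part of $z^mF+G$ is irreducible or equal to $\pm1$, unless one of the following holds:
\begin{enumerate}
\item $-FG$ is a $p$-th power for some prime $p$ dividing $m$;
\item $4$ divides $m$ and, for some $\epsilon=\pm1$, one of $\epsilon F$ and $\epsilon G$ is a fourth power and the other is $4$ times a fourth power.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{conj}
Let $F,G$ be as above, with $F$ non-constant. Suppose that $G(1/\xi)\ne0$ for every zero $\xi$ of $F$ with $|\xi|>1$. Let $m\to\infty$ along primes, or along any sequence if $FG$ has a simple zero. If $\xi_m$ and $\xi_m'$ are roots of $z^mF+G$ which stay away from $S^1$, then they are Galois conjugate for all large $m$.
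\end{lemma}

\begin{proof}
For large $m$, the hypothesis on $m$ rules out both exceptions in Theorem \ref{ffk}. So it is enough to show that the minimal polynomials of $\xi_m$ and $\xi'_m$ are not reciprocal. If this failed infinitely often, then $z^mF+G$ would have a pair of mutually inverse roots staying away from $S^1$. Along a subsequence, the outer root would converge to a zero $\xi$ of $F$ with $|\xi|>1$, and the inner root to a zero of $G$. This would give $G(1/\xi)=0$, a contradiction.
\end{proof}

Now fix a dyadic angle $\theta$ with word $w$ of length $n$, and put
$$e_k:=a_k-\frac{z^k-1}{z-1}.$$
Note that $e_1=0$. A \emph{tail} is a non-empty concatenation $U=W_{k_1}\cdots W_{k_r}$ of blocks of $\nu(\theta)$. Let $d_i$ be the number of letters of $U$ which follow the $i$-th block, and define
$$B_U:=\frac1{z-1}-\sum_{i=1}^rz^{d_i}e_{k_i}.$$
We call $U$ \emph{generic} if $B_U(\xi)\ne0$ and $B_U(1/\xi)\ne0$ for every zero $\xi\in\Omega$ of $K_\theta$.

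\begin{proposition}\label{tails}
Let $U$ be a generic tail. Let $\zeta$ be either a zero of $K_\theta$ with $|\zeta|>1$, or a zero of $B_U$ with $0<|\zeta|<1$. Then $(\theta,\zeta)\in\widehat\Sigma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{realize} to the word $U$ with its last letter removed. We get angles $\theta_N\to\theta$ of period $P=n+N+|U|$. For large $N$, Lemma \ref{prefix} shows that $\theta_N$ and $\theta$ have the same functions $a_1,\dots,a_{n+N}$. They also have the same blocks $W_{k_i}$. Lemma \ref{rec} can be rewritten as
$$a_{m+k}-\frac1{z-1}=z^k\Big(a_m-\frac1{z-1}\Big)-e_k.$$
Start from \eqref{late} with $m=n+N$, and apply this identity once for each block of $U$. We obtain the function $a_P$ of the angle $\theta_N$, namely
$$(z^P-1)K_{\theta_N}=z^PK_\theta+B_U.$$
Since $s(\theta_N)\to s(\theta)>1$, Lemma \ref{growth} shows that $s(\theta_N)$ is a zero of the right-hand side for large $N$.

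By Proposition \ref{dyadic}, the functions $K_\theta$ and $B_U$ are holomorphic in $\Omega$ and $K_\theta(s(\theta))=0$. By genericity they have no common zero in $\Omega$; in particular $B_U\not\equiv0$. Write $K_\theta/B_U=z^hF/G$, with $h\in\Z$ and $F,G$ as in Theorem \ref{ffk}. In $\Omega$, the polynomials $F$, $G$ and $z^{P+h}F+G$ have the same zeros as $K_\theta$, $B_U$ and $z^PK_\theta+B_U$, respectively.

By Hurwitz's theorem, $z^{P+h}F+G$ has a root $\zeta_N\to\zeta$. Let $N\to\infty$ through the values for which $P+h$ is prime. Genericity gives the hypothesis of Lemma \ref{conj}, so $\zeta_N\in\Gal(s(\theta_N))$ for all large such $N$.
\end{proof}

\section{Outside the unit disk}\label{s:out}

\begin{proposition}\label{outside}
If $\theta\in\R/\Z$ and $\zeta\in Z(\theta)$ with $|\zeta|>1$, then $(\theta,\zeta)\in\widehat\Sigma$.
\end{proposition}

\begin{proof}
By Theorem \ref{cont} we may assume that $\theta$ is dyadic. Then $K_\theta(\zeta)=0$ by Proposition \ref{dyadic}. The tail $U=W_1$ is generic, because $B_U=1/(z-1)$ has no zeros. So Proposition \ref{tails} applies.
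\end{proof}

For local connectivity we shall need to know that the outer part of $Z(\theta)$ is discrete for irrational angles too.

\begin{lemma}\label{finite}
For each $R>1$, the number of points of $Z(\theta)$ with $|z|>R$ is bounded independently of $\theta\in\R/\Z$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider dyadic $\theta$. For $|t|<1$ define an operator on bounded sequences by
$$(A_tx)_m:=\sum_{i\ge0}t^{m_{i+1}-m}x_{k(m_i)},\qquad m_0:=m,\quad m_{i+1}:=m_i+k(m_i).$$
If $\xi$ is an eigenvalue with $|\xi|>1$, then the sequence $x=(a_m(\xi))_{m\geq1}$ is bounded by \eqref{late}, and $x_1=1$. Iterating Lemma \ref{rec} gives $x=A_{1/\xi}x$.

Fix $r\in(1/R,1)$, and choose $L$ with $r^L/(1-r)\le1/2$. Let $\Pi$ be the projection onto the first $L$ coordinates. For $|t|\le r$ we have $\|A_t\|\le1/(1-r)$ and $\|A_t(I-\Pi)\|\le1/2$. So the $L\times L$ matrix
$$C_t:=\Pi\big(I-A_t(I-\Pi)\big)^{-1}A_t\Pi$$
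is holomorphic in $t$ and has norm at most $2/(1-r)$. The function $\det(I-C_t)$ equals $1$ at $t=0$ and is bounded independently of $\theta$. It vanishes at $t=1/\xi$ when $|\xi|>R$, because $C_{1/\xi}$ fixes $\Pi x\ne0$. Jensen's formula now bounds the number of such $\xi$.
\end{proof}

\section{Inside the disk: large coefficients}\label{s:in}

Put $\D^*:=\D\setminus\{0\}$. In this section we prove the following.

\begin{proposition}\label{inside}
We have $\R/\Z\times\overline\D\subseteq\widehat\Sigma$.
\end{proposition}

The idea is that a long run of the symbol $1$ can be cut into blocks in two different ways. Comparing the two produces a function $e_m$ which is very large in $\D^*$, and whose size we can prescribe. Several such functions can then be made to contribute equal terms to $B_U$.

\begin{lemma}\label{large}
Let $J$ be an open interval of angles. There are an open interval $J_0\subseteq J$ and a rational function $\Phi\not\equiv0$, without poles in $\D^*$, with the following property. For each closed disk $\Delta\subset\D^*$ there is a constant $C$ such that, for every open interval $J'\subseteq J_0$ and for arbitrarily large integers $D$, we can find an index $m$ and an open interval $J''\subseteq J'$ with
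$$|e_m-z^{-D}\Phi|\le C\ \textup{ on }\Delta,\quad\textup{for all dyadic angles in }J''.$$
\end{lemma}

\begin{proof}
By Lemma \ref{realize}, $J$ contains a dyadic angle whose kneading sequence begins with $1^{q-1}0^l1$ for some $q\ge2$ and $l\ge1$. By Lemma \ref{prefix}, this angle has a neighbourhood $J_0\subseteq J$ in which all dyadic angles share this initial word and the functions $a_1,\dots,a_{q+l}$. For these angles,
$$W_{q-1}=1^{q-2}0,\qquad W_q=1^q,\qquad W_{q+l}=1^{q-1}0^{l+1}.$$
Put $y:=a_q/(z^q-1)$, which is the fixed point of the map $x\mapsto z^qx-a_q$, and
$$\Phi:=(z^{q+l}-z^{q+l-1})\,y-a_{q+l}+z^la_{q-1}+(1+z+\dots+z^{l-1}).$$
This function has no poles in $\D^*$, by Proposition \ref{dyadic}. By \eqref{bm} we have $b_1y=1+2z^{-q}+O(z^{-q-1})$ as $z\to\infty$. Expanding the four terms of $b_1\Phi$ up to $O(z^{l-1})$ gives
$$(z^{q+l}-z^{q+l-1}+2z^l)-z^{q+l}+(z^{q+l-1}+z^l)+z^l=4z^l.$$
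Hence $\Phi\not\equiv0$.

Given $J'$, choose a dyadic angle $\theta'\in J'$, with word $w'$. For any $M\ge1$, consider the word
$$v:=1^{qM+q-1}0^{l+1}=W_q^M\,W_{q+l}=1\,W_q^M\,W_{q-1}\,W_1^l.$$
By Lemma \ref{realize}, for all large $N$ there is an open interval $J''\subseteq J'$ in which all kneading sequences begin with $w'0^Nv$. Put $m:=|w'|+N+1$, the position of the first letter of $v$, and put $D:=qM+q+l-1$.

For a dyadic angle in $J''$, we compute $a_{m+D}$ by applying Lemma \ref{rec} along each of the two decompositions of $v$. The first starts from the index $m-1$ and the second from the index $m$. They give
\begin{align*}
a_{m+D}&=z^{q+l}\big(y+z^{qM}(a_{m-1}-y)\big)-a_{q+l},\\
a_{m+D}&=z^{q+l-1}\big(y+z^{qM}(a_m-y)\big)-z^la_{q-1}-(1+z+\dots+z^{l-1}).
\end{align*}
Comparing them, we find
$$a_m=y+z(a_{m-1}-y)+z^{-D}\Phi.$$
By Lemma \ref{prefix} and \eqref{late}, we have $a_{m-1}=\frac1{z-1}+z^{m-1}K_{\theta'}$. Take $N$ so large that $|z^{m-1}K_{\theta'}|\le1$ on $\Delta$. Then $e_m-z^{-D}\Phi$ is bounded on $\Delta$ by a constant depending only on $y$ and $\Delta$.
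\end{proof}

\begin{proof}[Proof of Proposition \ref{inside}]
Let $J$ be an open interval, and take $J_0$ and $\Phi$ from Lemma \ref{large}. Let $\Delta\subset\D^*$ be any closed disk on which $\Phi$ has no zeros, and let $z_0$ be its center. Since $\widehat\Sigma$ is closed, it is enough to show that it meets $J\times\Delta$.

We first find positive integers $r$ and $j$ such that
$$\Psi:=\frac1{z-1}-rz^j\Phi$$
has an isolated zero in the interior of $\Delta$. Let $\psi$ be a holomorphic logarithm of $(z-1)\Phi$ on $\Delta$. Put $r:=\lceil|z_0|^{-j}\rceil$, and choose $j$-th roots of unity $\omega_j\to z_0/|z_0|$. As $j\to\infty$, the functions $z-\omega_jr^{-1/j}e^{-\psi(z)/j}$ converge uniformly on $\Delta$ to $z-z_0$. For large $j$ they therefore have a zero in the interior of $\Delta$, and this is a zero of $\Psi$. Also $\Psi\equiv0$ for at most one $j$. Fix $j$ and $r$ accordingly. By Rouch\'e's theorem, there is $\eta>0$ such that every holomorphic function within $\eta$ of $\Psi$ on $\Delta$ has a zero in $\Delta$.

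Now apply Lemma \ref{large} $r$ times. We get intervals $J_0\supseteq J_1\supseteq\dots\supseteq J_r$, integers $D_i$ and indices $m_i$, such that $|e_{m_i}-z^{-D_i}\Phi|\le C$ on $\Delta$ for all dyadic angles in $J_i$. Each $D_i$ can be taken as large as we like at its step, so we may arrange that
$$rC\max_\Delta|z|^{D_1}<\eta/2,\qquad D_{i+1}\ge D_i+m_i.$$
Fix a dyadic angle $\theta\in J_r$, and consider the tail
$$U:=W_{m_r}0^{h_r}\cdots W_{m_2}0^{h_2}\,W_{m_1}0^{h_1},\qquad h_1:=D_1+j,\quad h_{i+1}:=D_{i+1}-D_i-m_i.$$
Exactly $D_i+j$ letters follow the block $W_{m_i}$, and the blocks $W_1=0$ contribute nothing to $B_U$. Hence, on $\Delta$,
$$|B_U-\Psi|=\Big|\sum_{i=1}^rz^{D_i+j}\big(e_{m_i}-z^{-D_i}\Phi\big)\Big|<\eta/2.$$

It remains to make the tail generic. Let $Y$ be the finite set consisting of the zeros of $K_\theta$ in $\Omega$ and their inverses. By \eqref{late}, for large $k$ we have
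$$e_k=\frac2{z-1}+z^k\Big(K_\theta-\frac1{z-1}\Big).$$
At a given point of $Y$, this vanishes for at most one $k$. So we can fix $k$ such that $e_k$ has no zeros in $Y$. The tail $U':=W_k0^dU$ has
$$B_{U'}=B_U-z^{d+|U|}e_k.$$
At a given point of $Y$, this vanishes for at most one $d$. Thus, for large $d$, the tail $U'$ is generic and $|B_{U'}-\Psi|<\eta$ on $\Delta$. So $B_{U'}$ has a zero $\zeta\in\Delta$, and Proposition \ref{tails} gives $(\theta,\zeta)\in\widehat\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
The set $\{(\theta,z):z\in\overline\D\cup Z(\theta)\}$ is closed by Theorem \ref{cont}. It contains $\widehat\Sigma$, since conjugates of the growth rate are eigenvalues. The opposite inclusion is given by Propositions \ref{outside} and \ref{inside}.
\end{proof}

\section{A neighbourhood of the circle}\label{s:nbd}

From now on $J$ denotes either the whole circle of angles or a closed arc of positive length. Let $\Sigma_J$ be the closure of the union of the sets $\Gal(s(\theta))$, over the periodic angles $\theta\in J$. Theorems \ref{fibers} and \ref{cont} give
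\begin{equation}\label{union}
\Sigma_J=\overline\D\cup\bigcup_{\theta\in J}Z(\theta).
\end{equation}

\begin{proposition}\label{disk}
The set $\Sigma_J$ contains a disk $\{|z|<R\}$ with $R>1$.
\end{proposition}

\begin{proof}
By \cite[Proposition 6.1]{Ti1}, the real spectrum $\Sigma$ contains an annulus $\{1<|z|<R_0\}$. Choose a periodic angle $\theta_0$, of period $p$, such that $[\theta_0-2^{-p},\theta_0+2^{-p}]\subset J$. Let $c\neq0$ be a real superattracting parameter, and tune $c_{\theta_0}$ by $c$. One of the two external angles of $c$ has first binary digit $0$, and the other has first binary digit $1$. By Douady's tuning algorithm \cite{Do}, one of the angles of the tuned parameter therefore has the same first $p$ digits as $\theta_0$. This angle lies in $J$.

The Hubbard tree of the tuned map contains $p$ subtrees with no edge in common. They are permuted cyclically, and the return map to each is conjugate to $f_c$ on its Hubbard tree. Their edges span an invariant subspace for the transition matrix. Consequently, every $p$-th root of a non-zero eigenvalue of $f_c$ is an eigenvalue of the tuned map. By \eqref{union}, the closed set $\Sigma_J$ contains $\{|z|<R_0^{1/p}\}$.
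\end{proof}

\section{$\Sigma_\M$ is path-connected}\label{s:conn}

The topological argument below is due to Bousch \cite{B}; see also \cite[\S3]{Ti1}.

\begin{lemma}\label{top}
Let $\theta\mapsto F(\theta)$ be a continuous family of non-empty compact sets, over a connected space of parameters. If one of the sets is connected, then so is their union.
\end{lemma}

\begin{proof}
Split the union into disjoint relatively open sets $A$ and $A'$, with the connected member contained in $A$. The conditions $F(\theta)\subseteq A$ and $F(\theta)\cap A'\ne\emptyset$ are complementary, and both are open in $\theta$. So the first always holds, and $A'$ is empty.
\end{proof}

\begin{proposition}\label{lc}
The set $\Sigma_J$ is locally connected.
\end{proposition}

\begin{proof}
By Proposition \ref{disk}, we need only consider points $z_0\in\Sigma_J$ with $|z_0|>1$. Fix $\epsilon>0$, and let $S$ be the compact set of angles $\theta\in J$ with $z_0\in Z(\theta)$.

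Let $\theta_0\in S$. By Lemma \ref{finite}, there is a closed disk $\Delta$ around $z_0$, of radius less than $\epsilon$, which meets $Z(\theta_0)$ only at $z_0$. For $\theta$ in a small interval $I$ around $\theta_0$, relatively open in $J$, the set $Z(\theta)$ meets $\Delta$ and avoids $\partial\Delta$. So $Z(\theta)\cap\Delta$ is continuous in $\theta\in I$. By Lemma \ref{top}, the union of these sets is connected, and it contains $z_0$.

Finitely many such intervals cover $S$. For the remaining angles of $J$, the sets $Z(\theta)$ stay at a positive distance from $z_0$. The union of the finitely many connected sets just found is thus a connected neighbourhood of $z_0$ in $\Sigma_J$, of diameter at most $2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Sigma_\M=\Sigma_J$ for $J=\R/\Z$. The spectrum of a limb is $\Sigma_J$, where $J$ is the arc bounded by the two angles of its root. In both cases $J$ contains an angle with $s(\theta)=1$, namely the angle of the root of a limb. For this angle $\overline\D\cup Z(\theta)=\overline\D$ is connected. By \eqref{union} and Lemma \ref{top}, the compact set $\Sigma_J$ is connected. It is locally connected by Proposition \ref{lc}, and hence path-connected by the Hahn--Mazurkiewicz theorem. It contains a disk of radius greater than $1$ by Proposition \ref{disk}.
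\end{proof}

\section{Principal veins}\label{s:veins}

Fix $p/q$ with $q\geq 3$. We recall some facts about the principal vein of the $p/q$-limb from \cite[\S2.2 and \S8]{LTW}. For a superattracting parameter $c\ne0$ on this vein, the Hubbard tree is a star. Its center is a fixed point $\alpha$, its tips are $c_1,\dots,c_q$, and $0$ lies on the arm $I:=[\alpha,c_q]$. The map $f$ acts by homeomorphisms
$$[\alpha,0]\to[\alpha,c_1]\to\dots\to[\alpha,c_q],$$
and it maps $[0,c_q]$ into $[\alpha,c_1]\cup I$. The first return map to $I$ thus has up to three branches:
\begin{itemize}
\item branch $0$, where $x\in(0,c_q]$ and $f(x)\in I$, with return time $1$;
\item branch $1$, where $x\in[\alpha,0]$, with return time $q$;
\item branch $2$, where $x\in(0,c_q]$ and $f(x)\notin I$, with return time $q$.
\end{itemize}
The same description applies to the real vein, with $q=2$. The Branner--Douady surgery \cite{BD} matches the superattracting parameters of the real vein with those of the $p/q$-vein, and it preserves the sequence of branches followed by the critical orbit.

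Let $\mu$ be an eigenvector with eigenvalue $z\ne0$, and put $y(x):=\mu[\alpha,x]$ for the vertices $x\in I$. The three branches transform $y$ into $z(y-2y(0))$, $z^qy$ and $z^q(2y(0)-y)$, respectively. If $y(0)=0$, then $y$ vanishes along the critical orbit in $I$, which forces $\mu=0$. So we may normalize $y(0)=1$, and the branches act by
$$\phi_0(y)=z(y-2),\qquad\phi_1(y)=z^qy,\qquad\phi_2(y)=z^q(2-y).$$
This is a form of the piecewise affine model of \cite{LTW}. The composition of these maps along one period of the critical orbit fixes $1$.

\begin{lemma}\label{point}
The point $-1/2$ is a non-isolated point of $\Sigma_{p/q}$.
\end{lemma}

\begin{proof}
For $j\ge1$, the sequence $(100\,1^{2j}\,0\,\star)^\infty$ is strictly more extreme in the unimodal order than its other shifts, since the word $100$ occurs only once per period. By \cite{MT}, it is the kneading sequence of a real superattracting parameter. The critical point of this map follows the branches $1,0,0$, then $j$ times the branch $1$, and then the branch $0$.

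For the corresponding parameter of the $p/q$-vein, every non-zero eigenvalue therefore satisfies $\phi_0\phi_1^j\phi_0\phi_0\phi_1(1)=1$. This equation reads
$$z^{qj+2}F+G=0,\qquad F:=z^{q+1}-2z-2,\quad G:=-(2z+1).$$
The polynomial $F$ is negative on an interval $[0,\sigma)$ with $\sigma>1$, so the growth rate is at least $\sigma$. By Hurwitz's theorem, the equation has a root $\xi_j\to-1/2$. Since $F(-1/2)\neq0$, $F(-2)\ne0$, and $G$ has a simple zero, Lemma \ref{conj} applies. Thus $\xi_j$ is conjugate to the growth rate for large $j$. Finally, $\xi_j\ne-1/2$, because $\xi_j$ is an algebraic integer.
\end{proof}

The next lemma uses the asymptotic self-similarity of such zero sets at a point with a unique symbolic address; compare \cite{Wu}.

\begin{lemma}\label{circles}
For all large integers $i$, the circle $2|1+2z|=3\cdot2^{-qi}$ is disjoint from $\Sigma_{p/q}$.
\end{lemma}

\begin{proof}
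For $\omega\in\{0,1,2\}^{\mathbb N}$ and $z\in\D$, put
$$Y_\omega(z):=\lim_{m\to\infty}\phi_{\omega_1}\cdots\phi_{\omega_m}(0).$$
The maps $\phi_k$ are contractions, so $Y_\omega(z)$ is jointly continuous in $\omega$ and $z$. By the discussion above, each non-zero eigenvalue in $\D$ satisfies $Y_\omega(z)=1$ for some periodic $\omega$. By compactness, each point of $\Sigma_{p/q}\cap\D$ satisfies this equation for some $\omega$.

At $z=-1/2$ we have $|z^q|\le1/8$, and the three maps preserve the interval $[-2/7,8/7]$. On this interval,
\begin{equation}\label{ranges}
\tfrac37\le\phi_0\le\tfrac87,\qquad|\phi_1|\le\tfrac17,\qquad\tfrac67\le2^q|\phi_2|\le\tfrac{16}7.
\end{equation}
So $Y_\omega(-1/2)=1$ forces $\omega_1=0$, and then the shifted sequence has value $0$. Neither $\phi_0$ nor $\phi_2$ vanishes on the interval, so $\omega=01^\infty$. For this sequence $Y_\omega(z)=-2z$.

Now let $z\to-1/2$ within $\Sigma_{p/q}\setminus\{-1/2\}$. By compactness, the corresponding sequences have the form $\omega=01^j\omega'$, with $\omega'_1\ne1$ and $j\to\infty$. The equation $Y_\omega(z)=1$ becomes
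$$1+2z=z^{qj+1}Y_{\omega'}(z).$$
In particular $1+2z$ is exponentially small in $j$, so $|2z|^{qj+1}\to1$. It follows that
$$2|1+2z|=2^{-qj}\big(|Y_{\omega'}(-1/2)|+o(1)\big).$$
By \eqref{ranges}, for $k=j$ or $k=j+1$ the number $2^{qk}\cdot2|1+2z|$ lies within $o(1)$ of the interval $[3/7,16/7]$. On the circles in the statement, this number is $3$ times an integer power of $2^q$. It is then either at least $3$ or at most $3/8$, which is impossible for $z$ close to $-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{veins}]
The circles of Lemma \ref{circles} shrink to $-1/2$, so $\{-1/2\}$ is a connected component of $\Sigma_{p/q}$. By Lemma \ref{point} it is not an isolated point. Hence $\Sigma_{p/q}$ is neither connected nor locally connected. The case $q=2$ is Theorem \ref{real}.
\end{proof}

The proof of Lemma \ref{circles} applies to all eigenvalues. So the closure of the set of all eigenvalues along the vein, which is the set studied in \cite{LTW}, also fails to be connected or locally connected for every $q\ge3$.

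\end{document}
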